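\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\title{A Strongly Polynomial Capacity-Scaling Algorithm for\\ Minimum-Cost Node-Capacitated Multiflow Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum-cost maximum free multiflows in undirected networks with node capacities.
The known algorithms either rely on general linear programming (Babenko and Karzanov, 2012) or are weakly polynomial (Hirai and Ikeda, 2019).
We give a combinatorial strongly polynomial algorithm, which is new even for edge capacities.
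On a network with $n$ nodes and $m$ edges, it computes a half-integral optimal multiflow in $O(n\log n\,(m+n\log n))$ time, for any number of terminals.
This equals Orlin's bound for the transportation problem, which is a two-terminal special case.
The algorithm combines capacity scaling with an operation that splits a heavily used node into two terminals.
\end{abstract}

\section{Introduction}

A \emph{free multiflow} is a fractional packing of paths in which every pair of distinct terminals may be connected; see \cite[Chapter 73]{Sch}.
Our subject is the \emph{minimum-cost node-capacitated free multiflow problem (MNMF)}, which asks for a cheapest free multiflow among those of maximum value in an undirected network with node capacities.
Its study began with the \emph{edge-capacitated} special case (MEMF).
Without costs, half-integrality and a combinatorial algorithm go back to Lov\'asz~\cite{Lov} and Cherkassky~\cite{Che}.
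With costs, Karzanov~\cite{Kar79,Kar94} proved half-integrality and obtained strong polynomiality from a general LP solver.
Combinatorial weakly polynomial algorithms are due to Goldberg and Karzanov~\cite{GK} and Hirai~\cite{H15}.
The latter paper names a purely combinatorial strongly polynomial algorithm for MEMF as an open goal.

The \emph{node-capacitated} problem without costs (NMF) arose in the work of Garg, Vazirani, and Yannakakis~\cite{GVY} on multiway cuts.
Pap~\cite{Pap} proved its half-integrality.
Combinatorial algorithms were given by Babenko and Karzanov~\cite{BK08} and by Hirai~\cite{H18}, whose bound is $O(mn^3\log k)$ for $n$ nodes, $m$ edges, and $k$ terminals.
For unit capacities, Iwata, Yamaguchi, and Yoshida~\cite{IYY} showed how to augment in linear time.
For MNMF itself, Babenko and Karzanov~\cite{BK12} proved half-integrality and gave a strongly polynomial algorithm based on the ellipsoid method.

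The work closest to ours is that of Hirai and Ikeda~\cite{HI}.
They solve MNMF by $O(m\log(nCD))$ submodular flow computations, where $C$ and $D$ are the largest capacity and the largest cost.
The resulting running time is $O(mn^3k^4\log(nCD))$, and we know of no faster combinatorial algorithm.
In this paper, we remove the dependence on $C$, $D$, and $k$, and save a further factor of almost $n^2$.

\begin{theorem}\label{thm:main}
There is a deterministic combinatorial strongly polynomial algorithm that finds a half-integral optimal solution of MNMF in $O(n\log n\,(m+n\log n))$ time.
\end{theorem}

Subdividing each edge by a node that carries its capacity answers the question of \cite{H15}.

\begin{corollary}
There is a combinatorial strongly polynomial algorithm that finds a half-integral optimal solution of MEMF in $O(m^2\log^2 m)$ time.
\end{corollary}

Theorem~\ref{thm:main} also improves the bound of \cite{H18} for NMF.
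Moreover, MNMF contains the transportation problem (Remark~\ref{rem:transport}), and our bound coincides with that of Orlin~\cite{Orl}, the best strongly polynomial bound in $n$ and $m$ that we know for that problem.
Weakly polynomial interior-point methods can be faster in particular regimes, such as two terminals~\cite{Chen}, or approximate fractional solutions on dense graphs with few terminals~\cite{BZ}.

We now sketch the proof.
We describe dual solutions by balls in a star-shaped tree, as in \cite{H13,H18,HI}, and follow the plan of Orlin's algorithm: scale the capacities, and freeze whatever carries an abundant flow.
Two obstacles arise.
\begin{itemize}
\item What should be frozen?
For ordinary flows, an abundant arc yields a linear equation between two potentials.
Here the constraint of an edge is only piecewise linear, and its form changes when a ball crosses the center of the star.
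\item How can optimality be restored, after a unit change of the data, at the price of a shortest path computation?
The flow conditions at the center form the \emph{node-flowing polytope}, for which \cite{H18,HI} resort to submodular flows.
\end{itemize}

For the first obstacle, we show that a node with abundant flow can be confined for good to two branches of the star.
Such a node is equivalent to two \emph{colored terminals} with prescribed demands (Lemma~\ref{lem:split}).
This is a colored version of the node duplication by which Gallai~\cite{Gal} reduced path packing to matching.
Edges between terminals have linear constraints, and Orlin's counting argument applies to them.

For the second obstacle, we keep every nonzero scaled capacity above an absolute constant.
Near the current flow, the node-flowing polytope then agrees with a bidirected network.
Together with a temporary splitting of all used nodes, this reduces a unit change to a constant number of Dijkstra and breadth-first searches (Theorem~\ref{thm:sens}).

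Section~\ref{sec:pre} collects facts on the star and on bidirected systems.
Section~\ref{sec:main} develops the algorithm and proves Theorem~\ref{thm:main}.
The longer proofs are deferred to Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

For a vector $z$ and a set $X$ of indices, $z(X)$ is the sum of $z$ over $X$, and $\chi_v$ is the unit vector of index $v$.
A vector $z$ is \emph{half-integral} if $2z$ is integral, and \emph{quarter-integral} if $4z$ is integral.
Running times count arithmetic operations and comparisons.

\subsection{The infinite star}

Let $S$ be a finite set with $|S|\ge2$.
The \emph{star} $\mathbb T$ consists of one half-line for each $s\in S$, called \emph{branch $s$}, glued at the origin $0$.
Its metric is $\dist$, and $|u|:=\dist(0,u)$.
For $s\ne t$, let $L_{st}$ be the union of branches $s$ and $t$.
Put $h_s(u):=|u|$ if $u$ is on branch $s$, and $h_s(u):=-|u|$ otherwise.
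This function is $1$-Lipschitz.

A \emph{direction} at $u$ is a component of $\mathbb T\setminus\{u\}$.
The \emph{$s$-direction} is the one containing the unbounded part of branch $s$.
The function $h_s$ increases at unit rate in the $s$-direction and decreases at unit rate in every other direction.
Hence:
\begin{itemize}
\item[(T1)] For $s\neq t$ we have $h_s(u)+h_t(u)\le0$.
Equality holds if and only if $u\in L_{st}$, that is, the $s$- and $t$-directions at $u$ differ.
\item[(T2)] For $u\ne v$, we have $h_s(u)-h_s(v)=\dist(u,v)$ if and only if $v$ is not in the $s$-direction at $u$.
In this case $u$ is in the $s$-direction at $v$.
\end{itemize}
Consequently, for $u\in L_{st}$, $v\in\mathbb T$, and $r\in S$,
\begin{equation}\label{eq:max}
\dist(u,v)=\max_{a\in\{s,t\}}\bigl(h_a(u)-h_a(v)\bigr),\qquad
-h_r(u)=\max_{a\in\{s,t\}\setminus\{r\}}h_a(u).
\end{equation}

\subsection{Bidirected systems}\label{subsec:bi}

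The material of this subsection is standard; see \cite[Chapters 11 and 36]{Sch} for background.
A matrix $A$ is \emph{bidirected} if each column has the form $\epsilon\chi_v$ or $\epsilon\chi_v+\epsilon'\chi_w$, where $\epsilon,\epsilon'\in\{\pm1\}$ and $v=w$ is allowed.

\begin{lemma}\label{lem:bi}
Let $A$ be bidirected.
In linear time, we can either find a nonzero integral vector in its kernel with entries $O(1)$, or conclude that its columns are independent.
In the latter case, $z$ is half-integral whenever $Az$ is integral.
\end{lemma}

\begin{proof}
Regard the columns with two nonzero entries as edges on the set of rows, and take a rooted spanning forest.
By adding forest columns with coefficients in $\{0,\pm1,\pm2\}$, every other column $e$ is reduced to $\mu_e\chi_\rho$, where $\rho$ is a root and $\mu_e\in\{0,\pm1,\pm2\}$.
A dependence exists exactly when some $\mu_e$ is zero or two such columns have the same root, and it can then be read off.
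Otherwise, the same reduction applied to an integral $Az$ shows that each $\mu_ez_e$ is an integer.
The remaining entries of $z$ are integral combinations of these $z_e$ and the entries of $Az$.
\end{proof}

Consider a system $Az=\beta$ with $A$ bidirected and with lower and upper bounds on the variables.
Its \emph{double cover} is a directed network with two nodes $v^+,v^-$ for each row $v$, and one more node $o$.
The supply is $\pm\beta_v$ at $v^\pm$ and $0$ at $o$.
A column $\epsilon\chi_v+\epsilon'\chi_w$ gives the arcs $v^{\epsilon}w^{-\epsilon'}$ and $w^{\epsilon'}v^{-\epsilon}$, and a column $\epsilon\chi_v$ gives $v^\epsilon o$ and $ov^{-\epsilon}$.
Both arcs inherit the bounds of the variable.
A solution gives a feasible flow by copying, and a feasible flow gives a solution by averaging over the two arcs.
By Hoffman's theorem, a feasible flow exists if and only if every node set satisfies its \emph{cut inequality}: its supply is at most the sum of the upper bounds of the leaving arcs minus the sum of the lower bounds of the entering arcs.

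\section{Minimum-cost multiflow problem}\label{sec:main}

We embed MNMF in a class of problems with colored terminals (Section~\ref{subsec:form}), and describe its duality and optimality conditions (Sections~\ref{subsec:dual} and~\ref{subsec:supp}).
Section~\ref{subsec:split} introduces the two operations from which the algorithm of Section~\ref{subsec:alg} is assembled.

\subsection{Problem formulation}\label{subsec:form}

The input is a simple undirected graph with $n$ nodes and $m$ edges, a set $S$ of $k\ge2$ pairwise nonadjacent terminals, capacities $c_i\in\mathbb Z_+$ on the other nodes, and costs $d(e)\in\mathbb Z_+$ on the edges.
We assume that no node is isolated, so $n\le2m$.
A \emph{multiflow} $f$ assigns nonnegative weights to paths joining distinct terminals, so that the paths through a nonterminal $i$ have total weight at most $c_i$.
We may assume that no path has a terminal in its interior.
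Let $\val(f)$ be the total weight, $f(e)$ the weight on an edge $e$, and $d(f):=\sum_ed(e)f(e)$.
MNMF is to minimize $d(f)$ among the multiflows that maximize $\val(f)$.
It has a half-integral optimal solution~\cite{BK12}.

\begin{remark}\label{rem:pert}
We use the customary perturbation and parametrization \cite{Kar94,HI}.
Let $\Gamma:=\sum_ic_i$, $d':=(4\Gamma+1)d+1$, and $M:=2\Gamma\max_e d'(e)+1$.
Every multiflow satisfies $\sum_ef(e)\le2\Gamma$.
Let $f$ be a half-integral minimizer of $d'(f)-2M\val(f)$, and let $f^*$ be a half-integral optimal solution of MNMF.
Since $d'(f^*)<M$, we have $\val(f)=\val(f^*)$.
If $d(f)>d(f^*)$, then $d'(f)-d'(f^*)\ge(4\Gamma+1)/2-2\Gamma>0$, which is impossible.
Thus $f$ solves MNMF.
From now on we write $d$ for $d'$.
\end{remark}

\begin{remark}\label{rem:transport}
Given a feasible transportation problem, take the supplies and demands as node capacities.
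Join one new terminal to all sources and another to all sinks, at zero cost.
Each path of a maximum multiflow then contains exactly one source and one sink, so MNMF solves the transportation problem.
\end{remark}

A \emph{colored network} $N$ has a set $W$ of \emph{inner nodes} and a set $T$ of \emph{terminals}.
Each $i\in W$ has a capacity $c_i\in[0,\infty]$.
Each $\tau\in T$ has a \emph{color} $\gamma(\tau)\in S$ and a \emph{demand} $b_\tau\in\mathbb R$.
The edge set $E$ consists of the following.
\begin{itemize}
\item \emph{Inner edges} have at least one end in $W$, and have positive integer costs.
\item \emph{Links} are either edges of nonnegative integer cost between terminals of different colors, or \emph{half-edges}.
Every terminal has one positive and one negative half-edge, both of cost $M$.
\end{itemize}
A set $Z$ of links is designated as \emph{locked}.
A \emph{route} is a path of inner edges that joins terminals of different colors and has its interior in $W$.
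For the half-edges at $\tau$ put $\partial e:=\pm\chi_\tau$.
For any other edge, or a route, $P$, let $\partial P\in\mathbb Z^T$ be the sum of $\chi_\tau$ over its terminal ends.
With $P$ ranging over routes and links, consider
\begin{align*}
\text{(P)\quad Minimize}\quad&\sum_Pd(P)\lambda(P)\\
\text{subject to}\quad&\sum_P\lambda(P)\,\partial P=b,\qquad
\sum_{P\ni i}\lambda(P)\le c_i\ \ (i\in W),\qquad
\lambda(P)\ge0\ \ (P\notin Z).
\end{align*}
The half-edges make (P) feasible for every $b$.
The \emph{load} of $\lambda$ is the vector on $E\cup W$ giving the total weight on each edge and each inner node.

Let $N_0$ be the input network with $T=S$, $\gamma(s)=s$, $b_s=\Gamma+1$, and $Z=\emptyset$.
The routes at a terminal have total weight at most $\Gamma$, and the rest of its demand is met by the positive half-edge.
Up to a constant, (P) for $N_0$ is therefore the minimization of $d(f)-2M\val(f)$.
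So it suffices to find a half-integral optimal solution of (P) for $N_0$.

All networks below have at most $2n$ nodes and $O(m)$ edges, and the degrees of their inner nodes sum to at most $2m$.

\subsection{Duality}\label{subsec:dual}

Write $y(P)$ for the sum of $y$ over the inner nodes of $P$, and let $\infty\cdot0:=0$.
The LP dual of (P) is
\begin{align*}
\text{(D)\quad Maximize}\quad&\langle b,q\rangle-2\sum_{i\in W}c_iy_i\\
\text{subject to}\quad&\langle\partial P,q\rangle\le d(P)+2y(P)\quad\text{for all $P$, with equality if $P\in Z$},\\
&y_i\ge0\quad\text{for all $i\in W$, with equality if $c_i=\infty$}.
\end{align*}
The half-edges force $|q_\tau|\le M$.
Following \cite{H13}, we also give each inner node a position $x_i\in\mathbb T$.
For $p=(q,x,y)$, define
\[
\pi_p(e):=\begin{cases}
\dist(x_i,x_j)-y_i-y_j&\text{if $e=ij$ with $i,j\in W$},\\
q_\tau-h_{\gamma(\tau)}(x_i)-y_i&\text{if $e=\tau i$ with $\tau\in T$, $i\in W$},\\
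\langle\partial e,q\rangle&\text{if $e$ is a link}.
\end{cases}
\]
An edge is \emph{tight} if $\pi_p(e)=d(e)$.
We call $p$ a \emph{potential} if $\pi_p\le d$, all locked links are tight, and $y$ satisfies the last line of (D).
It is \emph{optimal} if $(q,y)$ is optimal for (D).

A tight inner edge has a \emph{direction} at each of its inner ends $i$.
For $ij$ with $j\in W$, positivity of the cost gives $x_j\neq x_i$, and we take the direction at $x_i$ that contains $x_j$.
For $\tau i$, we take the $\gamma(\tau)$-direction at $x_i$.
We say that $p$ \emph{fits} $(i,s,t)$ if
\[
x_i\in L_{st}\quad\text{and}\quad|x_i|+y_i\le M.
\]

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item If $p=(q,x,y)$ is a potential, then $(q,y)$ is feasible for {\rm(D)}.
The constraint of a route $P$ holds with equality if and only if all edges of $P$ are tight and, at each inner node of $P$, its two edges have different directions.
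In this case $p$ fits $(i,s,t)$ for every inner node $i$ of $P$, where $s,t$ are the colors of the ends of $P$.
\item Every feasible $(q,y)$ can be extended, in $O(m+n\log n)$ time, to a potential with $|x_i|\le\max\{M-y_i,0\}$ for all $i\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P=(\tau,i_1,\dots,i_l,\tau')$.
The sum of $\pi_p$ along $P$ is $q_\tau+q_{\tau'}-2y(P)+\Lambda$, where
\[
\Lambda:=-h_s(x_{i_1})+\sum_{j<l}\dist(x_{i_j},x_{i_{j+1}})-h_t(x_{i_l}).
\]
Take the points at a large distance $B$ from the origin on branches $s$ and $t$.
The curve joining them through $x_{i_1},\dots,x_{i_l}$ has length $2B+\Lambda$.
Hence $\Lambda\ge0$, with equality exactly when the curve never turns back.
This proves the first two assertions.
In the case of equality, the curve lies in $L_{st}$.
By tightness, $h_s(x_i)+y_i$ decreases along $P$ and starts below $q_\tau\le M$.
The same holds for $t$ from the other end, so $|x_i|+y_i\le M$.

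(2) We use the zones of \cite{Kar94,BK12}.
Let $G_s(i)$ be the maximum of $q_\tau-d(Q)-2y(Q)+y_i$ over all paths $Q$ from a terminal $\tau$ of color $s$ through $W$ to $i$, or $-\infty$ if there is none.
Then $G_s(i)\le M-y_i$.
The union of two such paths of different colors contains a route, so $G_s(i)+G_t(i)\le0$ for $s\neq t$.
If some $G_s(i)$ is positive, place $x_i$ on branch $s$ with $|x_i|=G_s(i)$.
Otherwise put $x_i=0$.
One run of Dijkstra's algorithm~\cite{FT} finds all these positions.

We have $h_s(x_i)\ge G_s(i)$ for all $s$, which gives $\pi_p(\tau i)\le d(\tau i)$.
For an edge $ij$ with $x_i\ne x_j$, let $|x_i|\ge|x_j|$ and let $x_i$ be on branch $s$.
Then $\dist(x_i,x_j)=h_s(x_i)-h_s(x_j)\le G_s(i)-G_s(j)\le d(ij)+y_i+y_j$.
\end{proof}

\subsection{Optimality via supports}\label{subsec:supp}

We adapt the feasible supports of \cite{H13,HI}.
Fix a potential $p$.
Let $\delta i$ be the set of edges at $i\in W$, and let $\delta_\theta i$ be the set of tight edges with direction $\theta$ at $i$.
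Put $\nabla\psi:=\sum_{e\in E}\psi(e)\,\partial e$.
A vector $\psi$ on $E\cup W$ is a \emph{support} for $p$ if:
\begin{itemize}
\item[(S1)] $\psi(e)\ge0$ for $e\notin Z$, and $\psi(e)=0$ if $e$ is not tight;
\item[(S2)] $\nabla\psi=b$;
\item[(S3)] $\psi(\delta i)=2\psi(i)$ and $\psi(\delta_\theta i)\le\psi(i)$ for all $i\in W$ and all directions $\theta$ at $x_i$;
\item[(S4)] $\psi(i)\le c_i$ for all $i\in W$, with equality if $y_i>0$.
\end{itemize}
We then call $(p,\psi)$ an \emph{optimal pair}.
The next two lemmas are proved in Section~\ref{subsec:decomp}.

\begin{lemma}\label{lem:supp}
\begin{enumerate}
\item A vector $\psi$ is a support for $p$ if and only if $p$ is optimal and $\psi$ is the load of an optimal solution of {\rm(P)}.
\item From an optimal pair, such a solution can be computed in $O(nm)$ time.
It is half-integral if $\psi$ is.
\item From an optimal pair we can compute, in $O(m)$ total time, colors $s_i\ne t_i$ for all $i\in W$ with $\psi(i)>0$, with the following property.
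For each such $i$, some optimal solution with load $\psi$ has weight at least $\psi(i)/(2m)$ on a route through $i$ whose ends have colors $s_i,t_i$.
\end{enumerate}
\end{lemma}

By complementary slackness and Lemma~\ref{lem:pot}\,(1), \emph{every} optimal potential fits $(i,s_i,t_i)$.

\begin{lemma}\label{lem:round}
Any support for a potential of $N_0$ can be turned into a half-integral one in $O(nm\log n)$ time.
\end{lemma}

\subsection{Node splitting and sensitivity}\label{subsec:split}

Let $i\in W$, and let $s\ne t$ be colors.
The \emph{$(s,t)$-splitting} of $i$ replaces $i$ by terminals $i^s$ and $i^t$ of colors $s$ and $t$, each with its half-edges.
Every edge $iv$ is replaced by \emph{copies} $i^sv$ and $i^tv$ of the same cost, except that a copy joining two terminals of the same color is omitted.
We add the \emph{idle link} $i^si^t$ of cost $0$.
If $c_i<\infty$, both new terminals have demand $c_i$.
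If $c_i=\infty$, both have demand $0$ and the idle link is locked.
Under repeated splitting an original edge has at most four copies, with at most two inner ends in total.
This gives the size bounds stated in Section~\ref{subsec:form}.

\begin{lemma}\label{lem:split}
Let $N'$ arise from $N$ by the $(s,t)$-splitting of $i$.
\begin{enumerate}
\item Setting $q_{i^a}:=h_a(x_i)-y_i$ for $a\in\{s,t\}$ defines a bijection $p\mapsto p'$ from the potentials of $N$ that fit $(i,s,t)$ to the potentials of $N'$.
It preserves the objective value.
\item A copy $i^av$ exists and is tight for $p'$ if and only if $iv$ is tight for $p$ and its direction at $i$ is not the $a$-direction.
In this case, if $v\in W$, the two edges have the same direction at $v$.
\item A support $\psi$ for $p$ gives a support for $p'$ by distributing each $\psi(iv)$ over the copies of $iv$ and assigning a value to the idle link.
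This takes $O(|\delta i|+1)$ time and preserves half-integrality.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(x_i,y_i)\mapsto(q_{i^s},q_{i^t})$ is a bijection from $L_{st}\times\mathbb R$ to $\mathbb R^2$, and $q_{i^s}+q_{i^t}=-2y_i$.
So the objective values agree, and the idle link expresses the constraint on $y_i$.
The new half-edges express $|x_i|+y_i\le M$.
By \eqref{eq:max}, $\pi_p(iv)$ is the maximum of $\pi_{p'}$ over the copies of $iv$.
This proves (1).
The equality cases of (T1) and (T2) give (2).

For (3), assign the edges in the $s$-direction to $i^t$ and those in the $t$-direction to $i^s$.
By (S3), the values of the other edges can be divided so that each new terminal receives exactly $\psi(i)$.
Give the idle link the value $c_i-\psi(i)$, or $-\psi(i)$ if $c_i=\infty$.
Now (S1)--(S4) follow from (2).
\end{proof}

The converse of (3) can fail, since at the origin a third direction may receive more than half of the flow.
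We shall therefore split a node permanently only when all such directions are far from this limit.

Call a network \emph{regular} if $b$ is integral and each $c_i$ is $0$, $\infty$, or an integer at least $50$.

\begin{theorem}[Sensitivity]\label{thm:sens}
Let $(p,\psi)$ be an optimal pair of a regular network, with $\psi$ half-integral.
Change one demand by $\pm1$, or raise one finite capacity by at most $100$, so that the network remains regular.
Then an optimal pair $(p',\psi')$ of the new network, with $\psi'$ half-integral and $\|\psi'-\psi\|_\infty=O(1)$, can be found in $O(m+n\log n)$ time.
\end{theorem}

We prove this in Section~\ref{subsec:sens}.
One application of the theorem is called an \emph{update}.

\subsection{Capacity scaling algorithm}\label{subsec:alg}

The algorithm maintains two networks with the same graph, colors, and costs.
The \emph{true network} $N$ arises from $N_0$ by splittings.
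It has finite integral data $b,c$ and no locked links.
The \emph{working network} $\hat N$ is regular, with data $\hat b,\hat c$ and locked set $Z$.
We also keep an optimal pair $(p,\psi)$ of $\hat N$ with $\psi$ half-integral, a \emph{scale} $\Delta>0$, and a vector $\xi\in\mathbb R^E$ that vanishes outside $Z$.
The current flow on the edges of $N$ and its \emph{residual} are
\[
\varphi:=\xi+\Delta\psi,\qquad g:=b-\nabla\varphi.
\]

A component $X\subseteq T$ of the graph $(T,Z)$ is \emph{free} if it is bipartite and has no locked half-edge.
When a free component appears, we fix a \emph{root} $\rho_X\in X$.
Let $\sigma_X$ be $1$ on the side of the root, $-1$ on the other side, and $0$ outside $X$.
Then $\langle\sigma_X,\partial e\rangle=0$ for $e\in Z$.
Put $b_X:=\langle\sigma_X,b\rangle$ and $\hat b_X:=\langle\sigma_X,\hat b\rangle$.

In linear time we can write $g=\nabla\eta+g'$, where $\eta$ vanishes outside $Z$, $g'$ vanishes outside the roots, and $\|\eta\|_\infty\le\|g\|_1$.
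To do so, move $g$ along a spanning tree of each component to its root, or else to a half-edge or an odd cycle that absorbs it.
We call the replacement of $\xi$ by $\xi+\eta$ \emph{pushing}.
After pushing,
\begin{equation}\label{eq:res}
g\text{ vanishes outside the roots, and }g(\rho_X)=b_X-\Delta\hat b_X\text{ for each free $X$}.
\end{equation}

Let $H=\Theta(nm^2)$ be an integer, to be specified after Lemma~\ref{lem:drift}.
\begin{enumerate}
\item[0.] Set $N:=N_0$, $Z:=\emptyset$, and $\Delta:=2(\Gamma+1)$.
Let $\hat b,\hat c,p,\psi,\xi$ all be zero.
\item[1.] Test whether $\psi$ vanishes on $E\setminus Z$ and $\hat c_i\in\{0,\infty\}$ for all $i\in W$.
If not, halve $\Delta$ and double $\psi,\hat b,\hat c$.
If so, compute
\[
\Delta':=\max\bigl(\{0\}\cup\{|b_X|: X\text{ free}\}\cup\{c_i/50:\hat c_i=0\}\bigr).
\]
Stop if $\Delta'=0$.
Otherwise \emph{jump}: set $\xi:=\varphi$, and then $\psi:=0$, $\hat b:=0$, $\Delta:=\min\{\Delta',\Delta/2\}$.
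\item[2.] For each free $X$, apply updates to the demand of $\rho_X$ until $\hat b_X$ equals $b_X/\Delta$ rounded toward zero.
For each $i\in W$ with $\hat c_i<\infty$ and $c_i\ge50\Delta$, raise $\hat c_i$ to $\lfloor c_i/\Delta\rfloor$ by an update.
\item[3.] While some $i\in W$ has $\psi(i)\ge H$, compute $s_i,t_i$ by Lemma~\ref{lem:supp}\,(3), apply the $(s_i,t_i)$-splitting of $i$ to both networks, and transform $(p,\psi)$ by Lemma~\ref{lem:split}.
If $\hat c_i=\infty$, set $\xi$ to $c_i$ on the new idle link.
\item[4.] Lock every link $e$ with $\psi(e)\ge H$.
Set $\hat c_i:=\infty$ whenever $\hat c_i\ge4H$.
Push, and return to Step~1.
\end{enumerate}
One pass through Steps 1--4 is a \emph{phase}.

The pair $(p,\psi)$ remains optimal throughout.
For Step~4, note that a link with $\psi(e)\ge H$ is tight, and that $\psi(i)<H<\hat c_i$ implies $y_i=0$.
In Step~2, a positive $\hat c_i$ is raised by at most $1$.
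A zero $\hat c_i$ is raised by at most $100$, because $c_i<50\Delta$ held before Step~1 and $\Delta'\ge c_i/50$ in the case of a jump.
So Theorem~\ref{thm:sens} applies.
Steps 1 and 2 preserve \eqref{eq:res}.

\begin{lemma}\label{lem:drift}
There is an absolute integer constant $\kappa\ge1$, independent of $H$, with the following properties.
Step~2 changes each entry of $\psi$ by at most $\kappa n$.
If an edge $e$ is present at a moment when the scale is $\Delta$, then $\varphi(e)$, summed over the later copies of $e$, changes by at most $\kappa n\Delta$ during the rest of the algorithm.
\end{lemma}

\begin{proof}
After Step~2, every root has $|g|<\Delta$.
A terminal created in Step~3 has residual $c_i-\Delta\lfloor c_i/\Delta\rfloor$ or $0$.
Hence $\|g\|_1\le2n\Delta$, and pushing changes each entry of $\varphi$ by at most this amount.

For a free component $X$ of the next phase, let $j_X$ be the number of old roots and new terminals in it; in the first phase let $j_X:=1$.
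After Step~1 we have $|g(\rho_X)|\le2j_X\Delta$ for the new scale.
Indeed, either the scale was halved, or $\Delta=\Delta'\ge|b_X|=|g(\rho_X)|$.
Thus
\begin{equation}\label{eq:count}
X\text{ causes at most }2j_X+1\text{ updates in Step~2}.
\end{equation}
So a phase has $O(n)$ updates, each changing every entry of $\psi$ by $O(1)$.
Steps 1 and 3 leave $\varphi$, summed over copies, unchanged.
Since $\Delta$ is at least halved in each phase, the lemma follows.
\end{proof}

We set $H:=3\kappa nm^2$.
The next lemma follows the counting argument of \cite{Orl}.

\begin{lemma}\label{lem:count}
The algorithm stops after $O(n\log n)$ phases and $O(n\log n)$ updates.
\end{lemma}

\begin{proof}
An \emph{item} is a free component or an inner node with $\hat c_i<\infty$.
The free components that ever occur form a laminar family on at most $2n$ terminals, so there are $O(n)$ items in all.
An item is \emph{active} in a phase if $\hat b_X\ne0$, respectively $\hat c_i\neq0$, after Step~2.
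The values $b_X$ and $c_i$ are constant during the life of an item.
Hence an active item stays active until it disappears.

An active node disappears within $O(\log H)$ phases, by Step~4.
If $X$ is free after Step~4, then $0\le\psi(e)<H$ for all $e\notin Z$, and therefore
\[
|\hat b_X|=\Bigl|\sum_{e\notin Z}\langle\sigma_X,\partial e\rangle\psi(e)\Bigr|\le2|E|H.
\]
Since $|b_X|/\Delta$ at least doubles in each phase, $X$ too is active for only $O(\log n)$ phases.

By \eqref{eq:count}, components cause $O(n)$ updates altogether in their first phases.
Apart from these, an item causes $O(1)$ updates in a phase where it is active, and none in other phases.
This bounds the number of updates, and the number of phases with an active item.

It remains to count the \emph{passive} phases, which have no active item.
Each maximal run of them, except the last, is followed by the first activation of some item.
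So there are $O(n)$ runs.
A phase with a jump is not passive, since $\Delta\le\Delta'$.
At the end of a passive phase all $\hat b_X$ are still zero and all $\hat c_i$ lie in $\{0,\infty\}$, because only nodes with $\hat c_i=\infty$ can be split.
So after the first phase of a run there are no updates, and $\psi$ changes only by doubling and splitting.
As $\psi$ is half-integral, it vanishes on $W$ after $O(\log H)$ phases, and on $E\setminus Z$ after $O(\log H)$ more.
Then Step~1 stops or jumps.
Hence every run has length $O(\log n)$.
\end{proof}

\begin{lemma}\label{lem:undo}
At termination, undoing all splittings and adding up $\varphi$ over the copies of each edge turns $(p,\varphi)$ into an optimal pair of $N_0$, with $\varphi(i):=\varphi(\delta i)/2$.
\end{lemma}

The proof is in Section~\ref{subsec:undo}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An update takes $O(m+n\log n)$ time, each of the at most $n$ splittings takes $O(m)$ time, and the rest of a phase takes $O(m)$ time.
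By Lemmas~\ref{lem:count} and~\ref{lem:undo}, we obtain an optimal pair of $N_0$ within the stated bound.
Lemmas~\ref{lem:round} and~\ref{lem:supp}\,(2) convert it into a half-integral optimal solution of (P) in $O(nm\log n)$ time.
This solves MNMF by Remark~\ref{rem:pert}.

The roundings in Step~2 are done by comparisons, one unit at a time, and the fractional parts of $\psi$ can be stored along with it.
All numbers have polynomial size.
Indeed, the potentials computed in Section~\ref{subsec:sens} are quarter-integral and bounded by $M$.
The denominators of $\Delta$ and $\xi$ divide $50\cdot2^{O(n\log n)}$, and $\|\psi\|_\infty\le2^{O(n\log n)}$.
Finally, the procedure of Lemma~\ref{lem:round} multiplies the common denominator $O(m)$ times by an integer of magnitude $O(n)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Decomposition and rounding (Proofs of Lemmas~\ref{lem:supp} and~\ref{lem:round})}\label{subsec:decomp}

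Let $\psi$ be a support and let $\psi(i)>0$.
Lay out the edges $e\in\delta i$ as half-open arcs of length $\psi(e)$ on a circle of length $2\psi(i)$, with the edges of each direction consecutive.
Pair antipodal points.
By (S3), paired points belong to different directions.
We obtain at most $|\delta i|$ pairs of edges with positive weights, called \emph{transitions}.
The transitions at $i$ containing $e$ have total weight $\psi(e)$.
The weights are half-integral or quarter-integral if $\psi$ is.
There are at most $2m$ transitions in all, and they are found in $O(m)$ time.

\begin{proof}[Proof of Lemma~\ref{lem:supp}]
The ``if'' part of (1) follows from complementary slackness and Lemma~\ref{lem:pot}\,(1).

Conversely, let $\psi$ be a support.
A walk that follows transitions traces a curve in $\mathbb T$ that never turns back.
Hence it repeats no node, and when extended at both ends it reaches terminals of different colors.
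The result is a route whose constraint holds with equality, by Lemma~\ref{lem:pot}\,(1).
Call the least weight of its transitions its \emph{width}.
Give the route this weight, subtract the weight from its transitions and edges, and repeat.
After at most $2m$ routes nothing is left on the inner edges.
Together with the values on the links, this is a feasible solution of (P) with load $\psi$ that is complementary to $(q,y)$.
This proves (1) and (2).

For (3), the decomposition shows that some route through $i$ has width at least $\psi(i)/(2m)$.
The transitions define an acyclic digraph on the oriented inner edges.
Dynamic programming gives, for every oriented edge, the width and the final color of a widest continuation.
Combining the two sides of each transition, we get the end colors of a widest route through every $i$ in $O(m)$ total time.
Any one of these routes can be taken as the first route of the decomposition.
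\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a variable \emph{loose} if it is some $\psi(e)>0$, or some $\psi(i)$ with $0<\psi(i)<c_i$.
The other variables have integer values, and we keep them fixed.
An inner node may be \emph{marked} with a direction $\theta$; initially no node is marked.
Consider the equations (S2), together with $\psi(\delta i)=2\psi(i)$ for unmarked $i$, and
\[
\psi(\delta_\theta i)=\psi(i),\qquad\psi(\delta i\setminus\delta_\theta i)=\psi(i)
\]
for $i$ marked with $\theta$.
The last two equations and nonnegativity imply (S3) at $i$.
The system is bidirected and has at most $2n$ rows.

Apply Lemma~\ref{lem:bi} to $2n+1$ loose columns, or to all of them if there are fewer.
If they are independent, then $\psi$ is half-integral.
Otherwise take a kernel vector with a negative entry, and move $\psi$ along it as far as it remains a support.
Either a variable ceases to be loose, or an inequality in (S3) is tight at an unmarked node, which we then mark.
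So there are $O(m)$ iterations.

The kernel vector has $O(n)$ nonzero entries.
At each node, the step length depends only on the directions containing these entries and on the heaviest other direction.
With the values $\psi(\delta_\theta i)$ kept in balanced search trees, an iteration takes $O(n\log n)$ time.
\end{proof}

\subsection{Proof of the sensitivity theorem (Theorem~\ref{thm:sens})}\label{subsec:sens}

We first move the potential within the set of optimal potentials, and then adjust the support.

\begin{lemma}\label{lem:face}
Given an optimal pair $(p,\psi)$, we can find in $O(m+n\log n)$ time an optimal potential that, among all optimal potentials, maximizes or minimizes a given $q_\tau$, or minimizes a given $y_i$.
\end{lemma}

\begin{proof}
Temporarily split every node $j$ with $\psi(j)>0$, using the colors of Lemma~\ref{lem:supp}\,(3).
All optimal potentials fit these splittings.
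By Lemma~\ref{lem:split}, they correspond exactly to the optimal potentials of the new network, for which we obtain a support that vanishes on all inner edges.
Partition the remaining inner nodes into $R_0$, those of capacity zero, and $R$, the others.

By complementary slackness, a feasible $(q,y)$ is optimal if and only if $y=0$ on $R$ and all links with $\psi\neq0$ are tight.
Setting $y=M$ on $R_0$ satisfies the constraints of all routes that meet $R_0$.
So the vectors $q$ of optimal potentials are the solutions of
\begin{equation}\tag{Q}
\begin{aligned}
\langle\partial e,q\rangle&\le d(e)&&\text{for links $e$, with equality if $e\in Z$ or $\psi(e)\ne0$},\\
\langle\partial P,q\rangle&\le d(P)&&\text{for routes $P$ with interior in $R$}.
\end{aligned}
\end{equation}
From a solution we recover a potential by Lemmas~\ref{lem:pot}\,(2) and~\ref{lem:split}\,(1).

We convert (Q) into difference constraints in the usual way~\cite{HMNT}, writing each equation as two inequalities.
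Let $\vec G$ have the nodes $o$ and $\tau^\pm$ for $\tau\in T$.
An inequality $\epsilon q_\tau+\epsilon'q_\nu\le\beta$ gives the arcs $\tau^{-\epsilon}\nu^{\epsilon'}$ and $\nu^{-\epsilon'}\tau^{\epsilon}$ of length $\beta$.
An inequality $\epsilon q_\tau\le\beta$ gives the arcs $o\tau^\epsilon$ and $\tau^{-\epsilon}o$ of length $\beta$.
Call a labeling $u$ \emph{feasible} if $u(w)-u(v)$ is at most the length of $vw$ for every arc.
A solution $q$ gives the feasible labeling $u(\tau^\pm)=\pm q_\tau$, $u(o)=0$.
A feasible labeling gives the solution $q_\tau=(u(\tau^+)-u(\tau^-))/2$.
The half-edges make $\vec G$ strongly connected, so its distances $\ell(\cdot,\cdot)$ are finite integers.

\begin{claim}
Given a solution $q$ of {\rm(Q)}, the distances from any one node of $\vec G$ can be computed in $O(m+n\log n)$ time.
\end{claim}

\begin{proof}
Replace the arcs of routes by layers with nodes $(j,a)\in R\times S$.
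An edge $jj'$ inside $R$ gives arcs in both directions between $(j,a)$ and $(j',a)$, for all $a$.
An edge $\tau j$ gives an arc from $\tau^-$ to $(j,\gamma(\tau))$, and arcs from $(j,a)$ to $\tau^+$ for $a\ne\gamma(\tau)$.
Lengths are edge costs.
This preserves the distances of $\vec G$.

Delete $R_0$ and extend $(q,0)$ to a potential by Lemma~\ref{lem:pot}\,(2).
By (T1), the labeling given by $q$ stays feasible if we add $u(j,a):=-h_a(x_j)$.
Run Dijkstra's algorithm on the reduced lengths, generating the layers only as needed.
Call $(j,a)$ \emph{ordinary} if $h_a(x_j)\le0$.
All ordinary nodes over $j$ have the same label $u$, and at most one node over $j$ is not ordinary.
Once two ordinary nodes over $j$ have been scanned, discard the other ordinary ones.
The heap then needs only three entries per $j$: one for the exceptional node, and two for the best offers to distinct ordinary nodes.
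Their keys never increase, so Fibonacci heaps~\cite{FT} give the time bound.

Let $\mu(v)$ be the unreduced length of the path found to a scanned node $v$.
Nodes are scanned in the order of $\mu-u$.
So if a length $\beta$ is offered to $(j,a)$, then either $(j,a)$ or two other nodes over $j$ are scanned with $\mu\le\beta$.
Now take a route $P$ from $\tau$ to $\tau'$ through $R$, and let $\beta_j$ be $\mu(\tau^-)$ plus the cost of $P$ up to $j$.
By induction along $P$, either $(j,\gamma(\tau))$ or two distinct nodes over $j$ are scanned with $\mu\le\beta_j$.
At the last inner node, one of these has a color other than $\gamma(\tau')$.
Hence $\mu(\tau'^+)\le\mu(\tau^-)+d(P)$.
Thus $\mu$ is a feasible labeling of $\vec G$ consisting of path lengths, and so it is the distance.
\end{proof}

The labeling $\ell(\tau^{-\epsilon},\cdot)$ yields a solution maximizing $\epsilon q_\tau$, with value $\ell(\tau^{-\epsilon},\tau^\epsilon)/2$.

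Next we maximize $q_{\tau_1}+q_{\tau_2}$.
Put $\ell_{ab}:=\ell(\tau_a^-,\tau_b^+)$.
Twice the objective is at most $\min\{\ell_{11}+\ell_{22},\,\ell_{12}+\ell_{21}\}$.
The feasible labeling
\[
u:=\min\{\ell(\tau_1^-,\cdot),\ \ell_{11}-\ell_{21}+\ell(\tau_2^-,\cdot)\}
\]
attains this bound, since $u(\tau_1^-)\le0$, $u(\tau_2^-)\le\ell_{11}-\ell_{21}$, $u(\tau_1^+)=\ell_{11}$, and $u(\tau_2^+)=\min\{\ell_{12},\ell_{11}-\ell_{21}+\ell_{22}\}$.
As $-2y_i=q_{i^s}+q_{i^t}$, this minimizes $y_i$ for a node $i$ that was split.
For $i\in R$ there is nothing to do.

It remains to minimize $y_i$ for $i\in R_0$, where no colors are available.
First make $i$ a terminal of a new color.
This adds to (Q) a variable $q_i$, the bounds $|q_i|\le M$, and the constraints $q_i+q_\tau\le d(Q)$ for paths $Q$ from $i$ to a terminal $\tau$ with interior in $R$.
The value $q_i=-M$ is feasible, so we can compute the maximum $q^*$ of $q_i$.
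Put $y^*:=\max\{0,-q^*\}\le M$.
The maximizer, with $y_i=y^*$, gives an optimal solution of (D).
If $y^*=0$, we are done.

Otherwise, take a shortest simple path from $i^-$ to $i^+$, which has length $-2y^*$.
All its inequalities are tight at the maximizer, so it does not use $q_i\le M$.
Its first and last arcs therefore come from paths $Q,Q'$ joining $i$ to terminals $\tau,\tau'$, say of colors $r,r'$.
Its other arcs do not involve $i$.
Hence every optimal potential satisfies
\[
2y^*+d(Q)+d(Q')\ \le\ q_\tau+q_{\tau'}\ \le\ h_r(x_i)+h_{r'}(x_i)+2y_i+d(Q)+d(Q'),
\]
where the second inequality is obtained by summing $\pi_p\le d$ along $Q$ and $Q'$.
So $y_i<y^*$ forces $x_i$ to lie on branch $r$.

Fix any color $t\ne r$.
By Lemma~\ref{lem:pot}\,(2), if the minimum of $y_i$ is less than $y^*$, it is attained by a potential that fits $(i,r,t)$.
Also, we have an optimal potential with $y_i=M$ and $x_i=0$, which fits $(i,r,t)$.
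Starting from it, apply the $(r,t)$-splitting to $i$ and maximize $q_{i^r}+q_{i^t}$.
The better of the two candidates is a minimizer.
\end{proof}

For the primal step we use the double covering method, which Karzanov introduced into this subject~\cite{Kar79,Kar94}.

\begin{lemma}\label{lem:repair}
Let $(p,\psi)$ be an optimal pair of a network $N$, with $\psi$ quarter-integral.
Suppose that $y_j>0$ whenever $0<c_j<50$.
Let $N^\alpha$, for $\alpha\ge0$, be obtained from $N$ by
\begin{itemize}
\item[{\rm(A)}] no change, or
\item[{\rm(B)}] adding $\epsilon\alpha$ to one demand, where $\epsilon\in\{\pm1\}$, or
\item[{\rm(C)}] adding $\alpha/2$ to the capacity of one node $i$ with $y_i>0$.
\end{itemize}
Assume that the demands and finite capacities of $N$ are integers, except that $c_i$ may be a half-integer in {\rm(C)}.
If $p$ is optimal for $N^\alpha$ for some $\alpha>0$, then a support $\psi'$ for $p$ in $N^1$ with $\|\psi'-\psi\|_\infty<50$ can be found in $O(m)$ time.
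It is half-integral in {\rm(A)} and {\rm(B)}, and quarter-integral in {\rm(C)}.
\end{lemma}

\begin{proof}
We set up a bidirected system in the unknown $\psi'$.
It has a variable for each tight edge, with the sign condition (S1) and the equations (S2).
At each inner node $j$, we consider only directions that contain a tight edge, and replace (S3) and (S4) as follows.
All auxiliary variables are nonnegative.
\begin{itemize}
\item[(a)] If $y_j>0$ or $c_j=0$, fix $\psi'(j)=c_j$ and impose
\[
\psi'(\delta_\theta j)=z_\theta,\qquad z_\theta\le c_j,\qquad\sum_\theta z_\theta=2c_j.
\]
This is the gadget of \cite{BK12}, and it expresses (S3) and (S4) exactly.
\item[(b)] Otherwise, if $\psi(j)<12$, take a variable $w_{\theta\theta'}$ for each unordered pair of distinct directions.
Impose $\psi'(\delta_\theta j)=\sum_{\theta'\neq\theta}w_{\theta\theta'}$, and let $\psi'(j)$ stand for the sum of all $w_{\theta\theta'}$.
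By the pairing in Section~\ref{subsec:decomp}, this expresses (S3).
Only the bound $\psi'(j)\le c_j$ is dropped, and here $c_j\ge50$.
\item[(c)] In the remaining case, number the directions so that $\psi(\delta_1j)\ge\psi(\delta_2j)\ge\cdots$.
Impose $\psi'(\delta_\theta j)=z_\theta$, $0\le\psi'(j)\le c_j$, and
\[
z_1+w_1=\psi'(j),\qquad z_2+w_2=\psi'(j),\qquad\sum_{\theta\ge3}z_\theta=w_1+w_2.
\]
Only the inequalities $z_\theta\le\psi'(j)$ for $\theta\ge3$ are dropped.
At $\psi$, they have slack at least $\psi(j)/3\ge4$.
\end{itemize}
Keep these cases and numberings fixed as $\alpha$ varies.
The system relaxes (S1)--(S4), so it is feasible for $\alpha=0$ and, by Lemma~\ref{lem:supp}\,(1), for some $\alpha>0$.

We show that it is feasible for $\alpha=1$.
Consider a cut inequality of the double cover whose slack decreases with $\alpha$.
Its slack at $\alpha=0$ is positive.
In (B), this slack is an integer and the rate of decrease is $1$.
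In (C), the supplies $\pm(2c_i+\alpha)$ contribute $0$ or $\pm1$ to the slope of the slack, and each upper bound $c_i+\alpha/2$ in the inequality contributes $+1/2$.
If the rate of decrease is $1$, no such upper bound occurs, and the slack at $\alpha=0$ is an integer.
Otherwise the rate is $1/2$, and that slack is a multiple of $1/2$.
In every case the inequality holds at $\alpha=1$.

Let $\zeta:=1$ in (A) and (B), and $\zeta:=1/2$ in (C).
All finite bounds are multiples of $\zeta$.
The support $\psi$, with its transitions in case (b), gives a quarter-integral flow on the double cover for $\alpha=0$.
This flow has integral supplies and $O(m)$ nonzero arcs.
The arcs whose values are odd multiples of $1/4$ form an Eulerian subgraph, and we send $1/4$ around its closed trails.
If $\zeta=1$, we do the same with $1/2$.
Each value is thereby rounded up or down to a multiple of $\zeta$.
The bounds are respected, and a nonnegative value grows by a factor of at most $4$.

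In (B) and (C), the supplies for $\alpha=1$ differ from the present ones by $\pm1$ at two nodes.
By feasibility, $1/\zeta$ augmentations of size $\zeta$ correct this.
We find the paths by breadth-first search.
At a node of type (b), the forward arcs of the variables $w$ go from $\theta^-$ to $\theta'^+$ for all $\theta\ne\theta'$.
Once two of the nodes $\theta^-$ have been scanned, all nodes $\theta'^+$ have been reached, and the remaining forward arcs can be ignored.
Hence the search takes $O(m)$ time, and the path uses at most two of these forward arcs.

Averaging gives a solution whose entries are multiples of $\zeta/2$, and every variable has changed by at most $2$.
So the inequalities dropped in (c) hold.
In (b), we have $\psi'(j)\le4\psi(j)+1<50\le c_j$.
Therefore $\psi'$ is a support with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
The changes affect only the objective of (D).
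Recall that if a point maximizes a linear function $F_1$ among the maximizers of a linear function $F_0$ on a polyhedron, then it maximizes $F_0+\alpha F_1$ for all small $\alpha>0$.

To change $b_\tau$ by $\epsilon$, maximize $\epsilon q_\tau$ by Lemma~\ref{lem:face}, and apply Lemma~\ref{lem:repair}\,(B).

To raise $c_i$, repeat the following until the target value is reached.
Minimize $y_i$ by Lemma~\ref{lem:face}.
If $y_i=0$, set $c_i$ to the target value, which keeps the pair optimal.
Otherwise raise $c_i$ by $1/2$, using Lemma~\ref{lem:repair}\,(C).
Its hypotheses hold, since $i$ is the only node whose capacity may be nonintegral or lie strictly between $0$ and $50$.
There are at most $200$ rounds.
At the end the network is regular, and Lemma~\ref{lem:repair}\,(A) restores half-integrality.
\end{proof}

\subsection{Undoing the splittings (Proof of Lemma~\ref{lem:undo})}\label{subsec:undo}

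Write $\varphi^*$ for the final value of $\varphi$.
We first show that it is a support in the final true network.
At termination, $\psi$ vanishes outside $Z$ and $\Delta'=0$.
So $\hat b_X=b_X=0$ for all free $X$, and \eqref{eq:res} gives $\nabla\varphi^*=b$.
The inner edges carry no flow.
An inner node with $y_i>0$ has $\hat c_i=0$, and hence $c_i=0$.
This gives (S2)--(S4).

Locked links are tight, so for (S1) we only need $\varphi^*\ge0$ on $Z$.
By Lemma~\ref{lem:drift}, it suffices to show that $\varphi(e)\ge H\Delta$ when $e$ enters $Z$.
This is clear in Step~4.
In Step~3, $e$ is the idle link of a node with $\hat c_i=\infty$, so $c_i\ge4H\Delta$.
At the start of the phase $\psi(i)<H$, and so now $\psi(i)\le2H+\kappa n\le3H$.
Thus $\varphi(e)=c_i-\Delta\psi(i)\ge H\Delta$.

We now undo the splittings in reverse order.
Suppose that the true network $N'$ arose from $N$ by the $(s,t)$-splitting of $i$, at scale $\Delta$.
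Assume that $\varphi^*$, summed over later copies, is a support for a potential $p'$ of $N'$.
Let $p=(q,x,y)$ be the corresponding potential of $N$, and merge the copies at $i$.
By Lemma~\ref{lem:split}\,(2), only (S3) and (S4) at $i$ need proof.

For $a\in\{s,t\}$, let $F_a$ be the sum of $\varphi^*$ over the copies at $i^a$.
Right after the splitting, the corresponding sum of $\varphi$ was at least $H\Delta$.
Hence $F_a\ge H\Delta-2m\kappa n\Delta>0$.
By Lemma~\ref{lem:supp}\,(1), $i^a$ is an end of a route or link of positive cost whose constraint holds with equality and whose other end is a terminal.
Therefore $q_{i^a}>-M$.
Since $q_{i^s}+q_{i^t}\le0$, both values are also less than $M$.
So the half-edges at $i^s$ and $i^t$ carry no flow, and
\[
\varphi^*(i)=F_s=F_t=c_i-\varphi^*(i^si^t).
\]
The idle link has nonnegative flow, and zero flow if $y_i>0$.
This proves (S4).

By Lemma~\ref{lem:split}\,(2), all flow in the $s$-direction at $i$ comes from copies at $i^t$, and all flow in the $t$-direction comes from copies at $i^s$.
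So (S3) holds for these two directions.
It remains to treat the $r$-direction when $x_i=0$ and $r\notin\{s,t\}$.

Let $T_r$ be the set of terminals of $N$ with color $r$, and put
\[
Y:=T_r\cup\{i\}\cup\{j\in W:h_r(x_j)>0\}.
\]
For a vector $z$ on the edges of $N$, define $\omega(z):=z(\delta Y)-z(\delta T_r)$, where $\delta$ denotes the set of \emph{inner} edges with exactly one end in the given set.
Every route contributes a nonnegative amount to $\omega$, because a route with an end in $T_r$ meets $\delta T_r$ once and must leave $Y$.
A route through $i$ with end colors $s,t$ contributes at least twice its weight.
By the choice of $s,t$ in Lemma~\ref{lem:supp}\,(3), the flow just before the splitting satisfied $\omega(\varphi)=\Delta\,\omega(\psi)\ge H\Delta/m$.
The form $\omega$ has at most $2m$ nonzero coefficients, all equal to $\pm1$.
So Lemma~\ref{lem:drift} gives
\[
\omega(\varphi^*)\ge H\Delta/m-2m\kappa n\Delta>0.
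\]

Write $\delta_rj$ for the set of tight edges in the $r$-direction at $j$.
Since $\varphi^*$ uses only tight edges,
\begin{equation}\label{eq:omega}
\omega(\varphi^*)=\sum_{j\in Y\cap W}\bigl(\varphi^*(\delta j)-2\varphi^*(\delta_rj)\bigr).
\end{equation}
To see this, compare coefficients.
A tight edge inside $Y\cap W$ has the $r$-direction at exactly one end, and has coefficient $0$ on both sides.
A tight edge from $Y\cap W$ to $T_r$ has the $r$-direction, and has coefficient $-1$.
A tight edge from $Y\cap W$ to the outside of $Y$ has another direction, and has coefficient $1$.
All other edges have coefficient $0$.

For $j\ne i$ in \eqref{eq:omega}, there are just two directions at $x_j$, so the term of $j$ vanishes by (S3).
Hence $\varphi^*(\delta i)>2\varphi^*(\delta_ri)$, which is the remaining inequality of (S3).
This completes the induction.\qed

\end{document}
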